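# Building exact neural networks for line bundle cohomology and finding their limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how accurately a neural network can compute line bundle cohomology on the complete intersection Calabi-Yau threefolds 6784 and 7862 (the tetraquadric), where evolved networks have reached 73 to 82 percent on a box of $7^4$ bundles. For the very general tetraquadric we give a recurrent network that needs no training. We prove that it returns all four cohomology dimensions on this entire box, and on a subset of the Picard lattice of density above 95 percent. The new ingredient is a maximal rank theorem for bundles with two negative entries. On both manifolds we then show that flopping curves inside K3 fibers force $h^1$ and $h^2$ to be simultaneously non-zero on an open cone. We compute them exactly for an infinite family of bundles, and find the $3/2$ power of a quadratic form as the leading term. It follows that $h^1$ and $h^2$ are not piecewise quasi-polynomial, even if countably many chambers are allowed.

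## 1 Introduction

Line bundle cohomology determines the spectrum of many string models, and its computation is often the slowest step of a model scan. Ruehle [1] evolved artificial neural networks (ANNs) to predict it on the complete intersection Calabi-Yau (CICY) 6784. For first Chern classes in $[-3,3]^4$ they found $h^0,h^3$ in 82 percent of the cases and $h^1,h^2$ in 73 percent. After retraining they did equally well on the tetraquadric, CICY 7862.

Since then, piecewise polynomial formulae have been extrapolated from data [2,3] and found by machine learning [4,5]. For $h^0$ they are explained by birational geometry [6,7,8], and Constantin, Lukas and Sheridan [9] have proved that $h^0$ is quasi-polynomial on each Mori chamber of the big cone. Less is known about $h^1$ and $h^2$. Wang [10] derives many of the empirical formulae, including those for the tetraquadric outside the chamber with two negative entries. Inside that chamber he gives certificates on finite boxes, in which some of the entries are bounded.

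We go beyond these results in three ways:

- **(A)** We determine the cohomology on 87 percent of the two-negative chamber, with no bound on any entry. This gives an ANN for the tetraquadric that is provably exact on all of $[-3,3]^4$ and on more than 95 percent of $\mathbb Z^4$ (Theorem 1).
- **(B)** On both manifolds we find an open cone in which $h^1$ and $h^2$ are both non-zero, and we compute them for an infinite family in this cone (Theorem 2).
- **(C)** We prove that on both manifolds the piecewise polynomial description fails for $h^1$ and $h^2$, already at leading order and even with infinitely many chambers (Theorem 3). Thus the theorem of [9] has no analogue for the middle cohomologies.

We do not obtain a formula for every line bundle, and (A) concerns the tetraquadric only.

Several of our tools have precedents. Testing maximal rank on a power of a bilinear form was used in [11] and for the bicubic in [10]; see also [12]. The flop we use is described in [6,8]. The K3 surfaces of Section 4 and their fractal ample cone were studied by Baragar [13]. Non-polynomial growth of $h^0$ is known on threefolds that are not Calabi-Yau [14].

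In Section 2 we construct the ANN. In Section 3 we bound the cohomology created by a flop inside a K3 fibration, and in Section 4 we apply these bounds to the two manifolds. No numerical computations are used.

## 2 An exact neural network

We work over $\mathbb C$, write line bundles additively, and denote the ramp function by $x_+=\max(x,0)$. *Very general* means outside a countable union of proper subvarieties of the space of defining equations.

We use the following facts about a class $D$ on a K3 surface [15, Ch. 2]. Its index is $2+D^2/2$. If $D$ is nef and big, it has no higher cohomology. If $D\neq0$ is nef with $D^2=0$, it is $n$ times the class of an elliptic pencil, and $h^0=n+1$, $h^1=n-1$.

We begin with two building blocks. Let $V_n$ be the $(n+1)$-dimensional irreducible representation of $SL_2$, with $V_{-1}=0$. For $\alpha,\beta\ge-1$ we have $H^1(\mathbb P^1\times\mathbb P^1,\mathcal O(-\alpha-2,\beta))=V_\alpha\otimes V_\beta$. Let $\delta$ be the equation of the diagonal.

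**Lemma 1.** *For $0\le j\le\alpha+1$, the map $\delta^j:V_\alpha\otimes V_\beta\to V_{\alpha-j}\otimes V_{\beta+j}$ has maximal rank.*

*Proof.* For $j=1$, the kernel is a quotient of $H^0$ of a line bundle on the diagonal, and the cokernel is a subspace of $H^1$ of the same bundle. One of these groups vanishes, so each single step is injective or surjective.

By the Clebsch-Gordan rule, $V_\alpha\otimes V_\beta$ contains $V_{\alpha+\beta-2l}$ once for each $0\le l\le\min(\alpha,\beta)$. Each step is equivariant, so it is an isomorphism on every summand common to its source and target. Since $\min(\alpha-i,\beta+i)$ is concave in $i$, every summand of the smaller end of the chain occurs at all stages. ∎

The second building block is a flop. Let $B$ be a smooth projective threefold, and let $f_0,f_1,f_2$ be sections of $-K_B$ whose common zeros are $\nu$ transverse points $s$. Assume that

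$$X=\{y_0^2f_0+y_0y_1f_1+y_1^2f_2=0\}\subset\mathbb P^1\times B \tag{1}$$

is smooth, and let $J$ be the hyperplane class of $\mathbb P^1$. Let $\tilde X$ be the blow-up of $X$ along the curves $C_s=\mathbb P^1\times\{s\}$, with exceptional divisor $Q=\sum_sQ_s$. For $b\ge1$ and $D\in\operatorname{Pic}B$ we put

$$L=-bJ+D,\qquad L'=bJ+D+bK_B,\qquad L_i=L-iQ\ \text{ on }\tilde X .$$

**Lemma 2.** *There is an involution $\sigma$ of $\tilde X$ over $B$ with $J':=\sigma^*J=-K_B-J-Q$, so that $L_b=\sigma^*L'$. We have $Q_s=\mathbb P^1\times\mathbb P^1$ and, for $1\le i\le b$, exact sequences*

$$0\to L_i\to L_{i-1}\to\bigoplus_s\mathcal O_{Q_s}(i-1-b,\,i-1)\to0. \tag{2}$$

*The only cohomology of each summand on the right is $G_i:=H^1=V_{b-i-1}\otimes V_{i-1}$, of dimension $i(b-i)$. In particular $h^0(L)=h^0(L')$.*

*Proof.* On $X$ we can factor

$$f_0Y_0^2+f_1Y_0Y_1+f_2Y_1^2=(y_1Y_0-y_0Y_1)(u_0Y_0+u_1Y_1).$$

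Here $u_0,u_1$ are sections of $-K_B-J$ that generate the ideal $(f_0,f_1,f_2)$ of the curves $C_s$. Hence $\tilde X=\{u_0y_0'+u_1y_1'=0\}\subset X\times\mathbb P^1$, and the hyperplane class of $y'$ is $-K_B-J-Q$.

Equivalently, $\tilde X\subset\mathbb P^1\times\mathbb P^1\times B$ is the locus where the binary form is a multiple of the product of the linear forms vanishing at $y$ and $y'$. We let $\sigma$ exchange $y$ and $y'$. Then $Q_s=\mathbb P^1\times\mathbb P^1\times\{s\}$ and $-Q|_{Q_s}=\mathcal O(1,1)$, which gives (2). ∎

Now let $X\subset(\mathbb P^1)^4$ be the tetraquadric. The bundle $\mathcal O_X(k)$ has index

$$\chi(k)=\prod_i(k_i+1)-\prod_i(k_i-1).$$

Let $n_-$ and $n_0$ count the negative and the zero entries of $k$. We define the *exceptional set* $\mathcal U$ to consist of those $k$ which, up to order and overall sign, equal $(-a,-b,c,d)$ with $a>c\ge d>b\ge2$, where $e=cd-b(c+d)$ satisfies

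$$e\le-2,\qquad\text{or}\qquad e=0\ \text{ and }\ \gcd(b,c,d)>1 .$$

**Theorem 1.** *On a very general tetraquadric the following hold.*

*(a) If $n_0\ge1$, then $h^j=\big|\prod(k_i+1)\big|\,\delta_{j,n_-}+\big|\prod(k_i-1)\big|\,\delta_{j,n_-+n_0-1}$.*

*(b) If $n_0=0$ and $n_-\le1$, then $h^2=h^3=0$ and $h^1=h^0-\chi$, with $h^1=0$ when $n_-=0$. The case $n_-\ge3$ follows from $h^j(k)=h^{3-j}(-k)$.*

*(c) If $n_0=0$, $n_-=2$ and $k\notin\mathcal U$, then $(h^0,h^1,h^2,h^3)=(0,(-\chi)_+,\chi_+,0)$.*

Parts (a) and (b) are known, cf. [2,10]. The new statement is (c).

*Proof.* The ambient bundles $\mathcal O(k)$ and $\mathcal O(k-(2,2,2,2))$ have cohomology only in degrees $n_-$ and $n_-+n_0$, respectively. The Koszul sequence gives (a) and (b).

In (c), write $k=(-a,-b,c,d)$ with $a\ge b\ge1$ and $c\ge d\ge1$. Then $h^0=h^3=0$, and $H^1$, $H^2$ are the kernel and cokernel of multiplication by the defining polynomial,

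$$f:\ V_a\otimes V_b\otimes V_{c-2}\otimes V_{d-2}\longrightarrow V_{a-2}\otimes V_{b-2}\otimes V_c\otimes V_d. \tag{3}$$

By Serre duality we may assume that $d\ge b$, and that $c\ge a$ if $d=b$. We show that (3) is surjective. This is an open condition on $f$, so for each $k$ it suffices to find one such $f$, smooth or not. For $b=1$ the target is zero, so let $b\ge2$.

Suppose first that $c\ge a$. Take $f=\delta_{13}^2\,\delta_{24}^2$, where $\delta_{ij}$ is the diagonal of the factors $i$ and $j$. Since $(a+1)(c-1)\ge(a-1)(c+1)$, Lemma 1 shows that $\delta_{13}^2$ is surjective. The same holds for $\delta_{24}^2$, and hence for their tensor product.

Otherwise $a>c\ge d>b$. Take $f=x^2g$, where $x$ is a linear form on the first factor and $g$ is a very general $(2,2,2)$ form on the other three. Multiplication by $x^2$ maps $V_a$ onto $V_{a-2}$. The cokernel of multiplication by $g$ embeds in $H^1(W,D)$, where $W=\{g=0\}$ is a K3 surface and $D=\mathcal O_W(-b,c,d)$ has $D^2=4e$.

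By the Noether-Lefschetz theorem, $\operatorname{Pic}W$ is generated by the three hyperplane classes (see [6]). All squares are then divisible by 4. So $W$ has no $(-2)$-curves, and every effective class is nef. Since $k\notin\mathcal U$, there are three cases:

- If $e>0$, one of $\pm D$ is nef and big.
- If $e=0$, then $D$ is primitive and one of $\pm D$ is an elliptic pencil.
- If $e=-1$, neither of $\pm D$ is effective and the index is zero.

In each case $H^1(W,D)=0$. ∎

To turn this into an ANN we still need $h^0$, which we obtain from the reflections of [6,8]. We implement them as the recurrent cell

$$R(k)_i=k_i+4\,(-k_i)_+-2\sum_j(-k_j)_+ . \tag{4}$$

This cell preserves $h^0$. It is the identity if $k\ge0$, and it is the map $L\mapsto L'$ of Lemma 2 if exactly one entry is negative. For the remaining case, note that $h^0=0$ whenever some $k_i+k_j<0$ with $i\ne j$. Indeed, the bundle has degree $2(k_i+k_j)$ on the fibers of the projection to the other two factors. If $k_i$ and $k_j$ are both negative, then $R(k)_i+R(k)_j\le k_i+k_j<0$, so $h^0$ vanishes before and after the cell.

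Each non-trivial pass lowers $\sum k_i$ by at least 4. After $\max|k_i|+1$ passes, either $k\ge0$ and Theorem 1 gives $h^0$, or $\sum k_i<0$ and $h^0=0$.

Our ANN runs (4) on $k$ and on $-k$ and then evaluates the formulae of Theorem 1. On integers the step function is $(x+1)_+-x_+$, so all case distinctions can be made with the linear, ramp, plus and times layers from the gene pool of [1]. The output is exact for every $k\notin\mathcal U$.

**Example: The accuracy of the network**

Every element of $\mathcal U$ has $a\ge4$, so the accuracy on $[-3,3]^4$ is 100 percent.

In a large box, the fraction of bundles with two positive and two negative entries tends to $3/8$. In one third of these, the absolute values of one pair lie between those of the other. For such a point, $b/d$ is uniform on $[0,1]$, and $\rho=d/c$ is independent of it with density $2\rho$. The condition $e<0$ reads $b/d>1/(1+\rho)$, and the locus $e=0$ has density zero. Hence $\mathcal U$ has density

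$$\frac18\int_0^1\frac{2\rho^2}{1+\rho}\,d\rho=\frac{2\ln2-1}{8}<0.049 .$$

Thus all four dimensions are correct on more than 95.1 percent of the lattice, and on more than 87 percent of the two-negative chamber.

## 3 Flops in K3 fibrations

One might hope that the rule in Theorem 1(c) extends to $\mathcal U$. In this Section we describe a mechanism that prevents this.

We return to the manifolds (1). Suppose that there is a fibration $\pi:B\to\mathbb P^1$ with fiber class $F$, and use the same letter for the induced maps on $X$ and $\tilde X$. We assume that the points $t_s=\pi(s)$ are distinct and that the fibers $S_s\supset C_s$ of $X$ over them are smooth K3 surfaces.

Put $M=R^1\pi_*L$ and $M'=R^1\pi_*L'$, and let $T\subset M$ be the torsion subsheaf. The torsion matters because it contributes to $H^1(X,L)$ however many copies of $F$ we subtract from $L$.

**Lemma 3.** *Suppose that $M'$ is locally free of rank $r$ and that $R^2\pi_*L'$ vanishes near each $t_s$. Let $r_0$ be the rank of $\pi_*L=\pi_*L'$. Then $T$ has length $\sum_s\sum_{i=1}^{b-1}\tau_{s,i}$, where*

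$$\big(i(b-i)-r\big)_+\ \le\ \tau_{s,i}\ \le\ h^0\big(S_s,\ L-\max(i,b-i)\,C_s\big)-r_0 . \tag{5}$$

*Moreover $M/T\subset M'\otimes\mathcal O(\nu(b-1))$, with equality if $\tau_{s,i}=i(b-i)-r$ for all $s$ and $i$.*

*Proof.* Put $M_i=R^1\pi_*L_i$, so that $M_0=M$ and $M_b\cong M'$. Pushing (2) forward gives $\pi_*L_i=\pi_*L_{i-1}$ and

$$0\to M_i\to M_{i-1}\to\bigoplus_sG_i\to R^2\pi_*L_i\to R^2\pi_*L_{i-1}\to0 .$$

Descending from $i=b$, all the $R^2$ terms vanish near the $t_s$. We obtain a filtration $M=M_0\supset\dots\supset M_{b-1}=M_b$ with quotients $\bigoplus_sG_i$. In particular $T$ is supported at the $t_s$.

We now localize at one point $t_s$, with local coordinate $t$, and drop the index $s$. The fiber of $\tilde X$ is $S+Q$, where we identify $S$ with its strict transform. The two components meet in $C$. On $Q$ this is a smooth curve of class $-Q|_Q=(1,1)$, so we may take it to be the diagonal. Multiplication by $t$ maps $L_{i-1}$ into $L_i$ and restricts to multiplication by $\delta$ on $Q$. Therefore $tM_{i-1}\subset M_i$, and $t$ induces $\delta:G_i\to G_{i+1}$.

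Set $T_i=T\cap M_i$, $E_i=M_i/T_i$ and $\tau_i=\dim T_{i-1}/T_i$. Since $T_{b-1}=0$, the $\tau_i$ add up to the length of $T$. There is an exact sequence

$$0\to T_{i-1}/T_i\to G_i\to E_{i-1}/E_i\to0 .$$

The modules $E_i$ are free of rank $r$, and $E_{i-1}\subset t^{-1}E_i$. So the last term has dimension at most $r$, with equality exactly when $E_{i-1}=t^{-1}E_i$. This proves the lower bound and both statements on $M/T$.

For the upper bound, $tT_{i-1}\subset T_i$ gives

$$\tau_i\le\dim T_{i-1}/tT_{i-1}=\dim\ker(t|M_{i-1})=h^0(S+Q,L_{i-1})-r_0 .$$

The last equality comes from the long exact sequence for multiplication by $t$ on $L_{i-1}$. As $L_{i-1}$ has no sections on $Q$, its sections on $S+Q$ are those on $S$ that vanish along $C$. Thus $\tau_i\le h^0(S,L-iC)-r_0$.

Finally, let $i\le b/2$. By Lemma 1, $t^{b-2i}:G_i\to G_{b-i}$ is an isomorphism. It maps classes of torsion elements to classes of torsion elements, so $\tau_i\le\tau_{b-i}$. ∎

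**Example: A wall on the tetraquadric**

Let $\pi$ be the first projection of the tetraquadric and $J$ the second hyperplane class, so that $\nu=48$. The assumptions on the fibers are checked in Section 4.1. Take $L=\mathcal O(-a,-b,2b,2b)$ with $a\ge1$ and $b\ge2$. Then $L'=\mathcal O(-a-2b,b,0,0)$, and the Koszul sequence gives

$$\pi_*L'=\mathcal O(-a-2b)^{\oplus(b+1)},\qquad M'=\mathcal O(-a-2b-2)^{\oplus(b-1)},\qquad R^2\pi_*L'=0 .$$

On $S_s$ we have $L-iC=bJ'+(b-i)C$, where $J'$ is nef, $J'^2=0$ and $J'\cdot C=1$. For $b/2\le i<b$ this class is nef and big, with $h^0=2+i(b-i)$. Both bounds in (5) therefore equal $i(b-i)-(b-1)$. It follows that $M/T=\mathcal O(46b-50-a)^{\oplus(b-1)}$, and

$$h^2\big(\mathcal O_X(-a,-b,2b,2b)\big)=h^1(\mathbb P^1,M)=(b-1)\,(a-46b+49)_+ . \tag{6}$$

For instance, $\mathcal O(-44,-2,4,4)$ has $(h^1,h^2)=(141,1)$, so (3) does not have maximal rank. Delayed wall contributions are also reported in [10], whose certificates may overlap with (6) for small $b$. We show next that such failures fill an open cone.

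## 4 Example: Bundle cohomology on the CICYs 6784 and 7862

### 4.1 The two environments

The CICY 6784 has the configuration matrix [16]

$$\left[\begin{array}{c|ccc}\mathbb P^1&1&1&0\\ \mathbb P^1&0&0&2\\ \mathbb P^1&2&0&0\\ \mathbb P^3&1&1&2\end{array}\right].$$

It is of the form (1), with $B\subset\mathbb P^1\times\mathbb P^1\times\mathbb P^3$ cut out by the first two equations and with the $f_j$ quadrics on $\mathbb P^3$. Let $\pi$ be the projection to the third ambient factor. A general fiber of $B$ is given by two general $(1,1)$ equations in $\mathbb P^1\times\mathbb P^3$, so it is a smooth quadric surface.

On both manifolds the general fiber of $B$ is thus $\mathbb P^1\times\mathbb P^1$. We denote by $A_1,A_2$ classes that restrict to its two rulings. In terms of the ambient hyperplane classes $H_i$ we have:

| CICY | $J$ | $F$ | $A_1$ | $A_2$ | $-K_B$ | $\nu=(-K_B)^3$ |
|---|---|---|---|---|---|---|
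| 6784 | $H_2$ | $H_3$ | $H_1$ | $H_4-H_1$ | $2H_4$ | 16 |
| 7862 | $H_2$ | $H_1$ | $H_3$ | $H_4$ | $2(H_1+H_3+H_4)$ | 48 |

In both cases the $f_j$ are drawn from a base point free space $\mathcal V$, which restricts onto all $(2,2)$ forms on a general fiber. By Bertini's theorem, $X$ is smooth and the $\nu$ zeros are transverse for general equations.

We also need that the $t_s$ are distinct, that the $S_s$ are smooth, and that all fibers of the elliptic pencil $J$ on $S_s$ are reduced and irreducible. The pairs $(f,s)\in\mathcal V^3\times B$ with $f(s)=0$ form an irreducible variety of dimension $\dim\mathcal V^3$. It therefore suffices to check these properties for three general $(2,2)$ forms through a point $s$.

- Such forms have no other common zero, so the $t_s$ are distinct.
- The surface $S_s$ is smooth away from $C_s$ by Bertini's theorem. Along $C_s$, its two transverse derivatives are general binary quadrics in $y$, which have no common root. So $S_s$ is a smooth $(2,2,2)$ surface.
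- The reducible or non-reduced $(2,2)$ curves through $s$ form a family of dimension 5 in $\mathbb P^7$. The fibers of $J$ trace out a general conic in this $\mathbb P^7$, which misses that family.

### 4.2 Setting up the line bundles

On $S=S_s$, the classes $J,A_1,A_2$ and $C=C_s$ span a lattice $\Lambda$ of signature $(1,3)$. The non-zero products are

$$J\cdot A_1=J\cdot A_2=A_1\cdot A_2=2,\qquad J\cdot C=1,\qquad C^2=-2 .$$

We use two kinds of automorphisms of $S$, cf. [13]. The first is $\sigma$. It fixes $A_1,A_2,C$ and exchanges $J$ with $J'=2A_1+2A_2-J-C$.

The second kind are translations. Any $\lambda\in\mathbb Z(2C-A_1)+\mathbb Z(2C-A_2)$ has degree zero on the generic fiber of $J$. Translation by $\lambda$ is a birational self-map of a K3 surface, and hence an automorphism. On the generic fiber it sends a class $D$ to $D+(D\cdot J)\lambda$. All vertical divisors are equivalent to multiples of $J$, so on $S$ it acts as

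$$D\mapsto D+(D\cdot J)\lambda-\Big(D\cdot\lambda+\tfrac12(D\cdot J)\lambda^2\Big)J , \tag{7}$$

where the last coefficient is fixed by invariance of the intersection form.

Let $\Gamma$ be the group of isometries of $\Lambda$ generated by $\sigma$ and the maps (7). It does not depend on $s$. Every class in the $\Gamma$-orbit of $J$, $A_1$ or $A_2$ is an elliptic pencil on every $S_s$.

We call a triple of integers $b>p\ge q\ge1$ *admissible* if one of these three orbits contains a class

$$\eta=bJ-pA_1-qA_2+zC\qquad\text{with}\qquad b>2z . \tag{8}$$

Such triples are easy to list. The real classes with $\eta^2=0$ and $\eta\cdot J=2$ are the classes $\eta_{p,q}=bJ-pA_1-qA_2+zC$ with

$$z=2(p+q+1),\qquad b=2(p+q+1)^2-pq,\qquad(p,q)\in\mathbb R^2 . \tag{9}$$

The translations shift $(p,q)$ by $2\mathbb Z^2$. Since $\eta_{-1,0}=A_1$ and $\eta_{0,-1}=A_2$, all integers $p>q\ge1$ with $p+q$ odd give admissible triples.

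We study the line bundles

$$L=-b(J+K_B)-pA_1-qA_2-mF,\qquad b>p\ge q\ge1,\quad m\ge\nu b . \tag{10}$$

These are $\mathcal O(q-p,-b,-m,2b-q)$ on 6784 and $\mathcal O(2b-m,-b,2b-p,2b-q)$ on 7862. We abbreviate

$$r=2\big(b(p+q)-pq-1\big)>0,\qquad\Delta=b^2-4(r+2)=b^2-8b(p+q)+8pq .$$

### 4.3 Analysis of the cohomology

**Theorem 2.** *Let $X$ be a general member of either family, and let $L$ be as in (10). Then $h^0(L)=h^3(L)=0$ and $h^2(L)=\chi(L)+h^1(L)>0$. The number $h^1(L)$ does not depend on $m$, and*

$$h^1(L)\ \ge\ \nu\sum_{i=1}^{b-1}\big(i(b-i)-r\big)_+ . \tag{11}$$

*In particular, $h^1$ and $h^2$ are both non-zero whenever $\Delta>0$. If $(b,p,q)$ is admissible, then*

$$h^1(L)=\nu\left(\frac{\Delta^{3/2}+11\,\Delta^{1/2}}{6}+2\right),\qquad h^1(nL)=\frac{\nu}{6}\,\Delta^{3/2}\,n^3+O(n). \tag{12}$$

*Proof.* We first check the hypotheses of Lemma 3. We have $L'=bJ-P$, where $P=pA_1+qA_2+mF$ is nef and big on $B$ for every $m\ge1$. So is $P-K_B$. By Kawamata-Viehweg vanishing, the Koszul terms $bJ-P$ and $(b-2)J-(P-K_B)$ on $\mathbb P^1\times B$ have cohomology only in degree 3. Hence $H^1(X,L')=0$, and the Leray sequence gives

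$$H^1(\mathbb P^1,\pi_*L')=0,\qquad H^0(\mathbb P^1,M')=0\qquad\text{for all }m\ge1 . \tag{13}$$

Raising $m$ twists both sheaves by $\mathcal O(-1)$. Thus (13) forces $\pi_*L'=0$, and it shows that $M'$ has no torsion.

On $S_s$, the class $-L'$ has degree $2(q-b)<0$ on the nef class $A_1$. Hence $H^2(S_s,L')=0$, and $R^2\pi_*L'$ vanishes near $t_s$. The rank of $M'$ is therefore $-\chi(S_s,L')=r$, and Lemma 3 applies with $r_0=0$.

Since $\pi_*L=0$ and $R^2\pi_*L$ is a torsion sheaf, we get $h^0=h^3=0$ and $h^1(L)=h^0(\mathbb P^1,M)$. Now $(M/T)(1)$ is contained in $M'(\nu(b-1)+1)$, which has no sections by (13) and $m\ge\nu b$. So $M/T$ is a sum of $r$ line bundles of degree at most $-2$. It follows that $h^2(L)\ge h^1(\mathbb P^1,M)>0$, and that $h^1(L)$ is the length of $T$. This length is independent of $m$, and (5) gives (11).

Now let the triple be admissible, with $\eta$ as in (8). On each $S_s$, the class

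$$\xi=\sigma^*\eta=L-(b-z)C$$

is an elliptic pencil. The equation $\xi^2=0$ reads $z(b-z)=r+2$. Hence $z\ge1$, and

$$N:=\xi\cdot C=b-2z=\sqrt\Delta,\qquad i(b-i)-r=2+(i-z)(b-z-i).$$

We evaluate the upper bound in (5) from $L-iC=\xi+(b-z-i)C$, for $i\ge b/2$:

- If $i<b-z$, this class has degree $2i-b\ge0$ on $C$ and non-negative degree on every other curve. Its square is $2(i-z)(b-z-i)>0$. So it is nef and big, and $h^0=i(b-i)-r$.
- If $i=b-z$, then $h^0=2=i(b-i)-r$.
- If $i>b-z$, it has negative degree on the nef class $\xi$, and $h^0=0$.

The two bounds in (5) therefore agree, and

$$h^1(L)=\nu\sum_{j=0}^{N}\big(2+j(N-j)\big)=\nu\left(\frac{N^3+11N}{6}+2\right).$$

For $nL$ the same argument applies with $n\xi$ in place of $\xi$. The only change is that $h^0(n\xi)=n+1$, so the bounds differ by $n-1$ at two values of $i$. This gives the second formula in (12). ∎

For example, $(p,q)=(2,1)$ in (9) gives $b=30$ and $\Delta=14^2$. We find

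$$h^1\big(X_{6784},\mathcal O(-1,-30,-m,59)\big)=7760\quad(m\ge480),$$

$$h^1\big(X_{7862},\mathcal O(-a,-30,58,59)\big)=23280\quad(a\ge1380).$$

These bundles lie far outside the range $|k_i|\le10$ on which the formulae of [3] were systematically checked.

On admissible triples $\sqrt\Delta$ is an integer, so one might still hope to reproduce (12) with sufficiently many polynomial pieces. To rule this out we consider the leading-order growth

$$\hat h^1(L)=\limsup_{n\to\infty}\frac{6\,h^1(nL)}{n^3}.$$

By a theorem of Küronya [17], $\hat h^1$ extends to a continuous function on the space $\mathbb R^4$ of real divisor classes, homogeneous of degree 3. Let $\mathcal K$ be the open cone given by $b>p>q>0$ and $m>\nu b$.

**Theorem 3.** *On either manifold, there is no countable set of real polynomials $P_j$ such that at each point of $\mathcal K$ the function $\hat h^1$ agrees with one of the $P_j$.*

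*Proof.* Let $\Sigma\subset\mathbb P(\Lambda\otimes\mathbb R)$ be the sphere of isotropic lines, and let $Z\subset\Sigma$ be the closure of the orbit $\Gamma\cdot[J]$.

We first show that no non-empty open subset of $Z$ lies in a proper algebraic subset of $\Sigma$. Such an open set contains a point of the orbit, and $\Gamma$ acts linearly. So it suffices to consider neighborhoods of $[J]$. Formula (9) identifies $\Sigma\setminus\{[J]\}$ with $\mathbb R^2$. Since $b$ grows quadratically in every direction, $[\eta_{p,q}]\to[J]$ as $(p,q)\to\infty$. The translates of $[J']$ lie in the orbit and form a coset of $2\mathbb Z^2$ in this plane. Any neighborhood of $[J]$ contains all but finitely many of them, and no non-zero polynomial vanishes on such a set.

Next, let $\Sigma^\circ\subset\Sigma$ be the open set of lines spanned by real classes (8) with $b>p>q>0$. It contains the translates of $[J']$ with $p>q\gg0$, so $Z^\circ=Z\cap\Sigma^\circ$ is not empty. An orbit point in $\Sigma^\circ$ gives an admissible triple; the overall sign is the right one because a nef class has $\eta\cdot C\ge0$. We normalize $b=1$. By (12), homogeneity and continuity,

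$$\hat h^1(1,p,q,m)=\nu\,(1-8p-8q+8pq)^{3/2} \tag{14}$$

at every point of $Z^\circ$ and for every real $m>\nu$.

Suppose that the $P_j$ exist. Each polynomial

$$\Phi_j(p,q,m)=P_j(1,p,q,m)^2-\nu^2(1-8p-8q+8pq)^3$$

is non-zero, since the second term has odd degree in $p$. Let $\phi_j(p,q)$ be a non-zero coefficient of $\Phi_j$ as a polynomial in $m$.

At any point of $Z^\circ$, equation (14) holds for uncountably many $m$. So some $\Phi_j$ vanishes there identically in $m$. Thus $Z^\circ$ is covered by the countably many closed sets $\{\phi_j=0\}$. Each of these lies in a proper algebraic subset of $\Sigma$, because $(p,q)$ are local coordinates on $\Sigma^\circ$.

Since $Z^\circ$ is locally compact, Baire's theorem shows that one of these sets contains a non-empty open subset of $Z^\circ$. This contradicts the first step. ∎

We draw two consequences. Both hold for $h^2=\chi+h^1$ as well.

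First, $\mathcal K$ cannot be covered by countably many cones, each the closure of its interior, on which $h^1$ is quasi-polynomial. On such a cone $h^1$ would be a polynomial on a sublattice of finite index. By homogeneity and continuity, $\hat h^1$ would be six times the cubic part of this polynomial on the whole cone.

Second, no feed-forward ANN made of linear, ramp, plus and times layers computes $h^1(k)$ up to an error $o(|k|^3)$, whatever its size and weights. At each input, such a network evaluates one of finitely many polynomials. Fix a lattice point $k$ and a sequence of multiples $nk$ along which the limit superior is attained. One of the polynomials is used infinitely often along this sequence, so $\hat h^1(k)$ would be six times its cubic part at $k$. By homogeneity and continuity, finitely many cubics would account for $\hat h^1$ everywhere, which Theorem 3 excludes.

### 4.4 Applicability to other manifolds

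Lemma 3 uses only an equation of the form (1) and a K3 fibration, so it applies to other CICYs. Take the $(2,2,3)$ hypersurface in $\mathbb P^1\times\mathbb P^1\times\mathbb P^2$, which has $\nu=54$. The first part of the proof of Theorem 2 gives (11) for $\mathcal O(2b-m,-b,3b-q)$ with $b>q\ge1$ and $m\ge54b$, now with $r=3bq-q^2-2$. The exact formula (12) needs more, namely elliptic pencils on the special fibers.

Several questions remain open. On the tetraquadric we have determined only part of the cohomology in $\mathcal U$, and for non-admissible triples in (10) we have only the bounds (5). On 6784 our results are confined to the cone (10). Theorem 3 shows that a complete answer on either manifold cannot be a list of polynomial chambers. Its proof suggests that the automorphisms of the special K3 fibers are useful building blocks to add to the gene pool, alongside the flop cell (4).
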